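# Optimal bounds and first-order power corrections for the $b\to c\tau\bar\nu_\tau$ sum rules with complex Wilson coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lepton flavor universality ratios $R(\Lambda_c)$, $R(J/\psi)$ and $R(X_c)$ are tied to $R(D)$ and $R(D^*)$ by approximate sum rules, whose remainders depend on the new physics (NP). We control these remainders in two ways. First, we show that the rates reachable with complex vector, scalar and tensor Wilson coefficients (WCs) fill a convex cone. This gives, in closed form, the optimal two-sided replacement of each sum rule, valid for couplings of any size. With published coefficients and $r=R/R^{\rm SM}$, one example is $0.280\,r_D+0.630\,r_{D^*}\le r_{\Lambda_c}\le 0.295\,r_D+0.757\,r_{D^*}$. Second, we derive helicity-resolved sum rules at fixed $q^2$ for all three decays from the QCD equations of motion, and carry them to first order in $1/m_Q$. For $\Lambda_c$ and $X_c$, the first-order correction cancels in every term linear in the NP couplings. What survives is one explicit term, proportional to $|C^T|^2$ and to a single subleading Isgur–Wise function, and suppressed by the bottom rather than the charm mass.

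## I. Introduction

Semitauonic decays of $b$ hadrons test the lepton flavor universality of the Standard Model (SM) through the ratios

$$
R(H)=\frac{\mathcal B(H_b\to H\tau\bar\nu_\tau)}{\mathcal B(H_b\to H\ell\bar\nu_\ell)},\qquad r_H=\frac{R(H)}{R^{\rm SM}(H)},\qquad \ell=e,\mu. \tag{1}
$$

The 2026 HFLAV average, which includes a preliminary BaBar result and has a fit probability of 1%, is [1]

$$
R(D)=0.337\pm0.022,\qquad R(D^*)=0.262\pm0.010, \tag{2}
$$

with correlation $-0.51$. The SM values are $0.296\pm0.004$ and $0.254\pm0.005$ [2]. LHCb has measured $R(J/\psi)=0.51\pm0.12\pm0.08$ [3] and $R(\Lambda_c)=0.242\pm0.076$ [4], to be compared with $0.258$ and $0.324$ in the SM [5]. For the inclusive decay, LEP data give $R(X_c)=0.223\pm0.030$, against $0.216$ in the SM [6].

All these modes probe the same quark transition. Blanke *et al.* [7] noticed the relation

$$
r_H=a\,r_D+b\,r_{D^*}+x_H,\qquad a+b=1, \tag{3}
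$$

for $H=\Lambda_c$, and it was updated in Ref. [8]. Arslan *et al.* [9] fitted complex WCs and extended Eq. (3) to $J/\psi$ and $X_c$. They found remainders $x_H$ of order $10^{-3}$ to $10^{-2}$ at their best-fit points. Duan *et al.* [10] added form-factor uncertainties and used collider limits to estimate how large a tensor coupling could make $x_{\Lambda_c}$. Asadi and Shih [11] maximized $R(J/\psi)$ semi-analytically over all WCs at fixed $R(D^{(*)})$, and showed that the maximum occurs at real couplings.

The origin of the $\Lambda_c$ rule was identified by Endo *et al.* [12], who showed that a differential version is exact in the heavy-quark limit. This has been extended to angular observables and to other multiplets [13]. The corrections to that limit have been studied numerically, and the tensor form factors were found to be the main obstacle to precision [14]. The $J/\psi$ and $X_c$ rules have been read off from numerical formulae.

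The present work adds two results.

1. We determine the exact range of $r_H$ at given $r_D$ and $r_{D^*}$, with no restriction on the size or phase of the WCs. It goes beyond Ref. [11] by giving both ends of the range, for any hadron, through a closed-form criterion.
2. We take the sum rules one order beyond the heavy-quark limit of Ref. [12], and give a common derivation for $\Lambda_c$, $X_c$ and $J/\psi$.

Section II collects the rate formulae, and Sec. III describes the space of couplings. The optimal bounds are derived in Sec. IV and the power corrections in Sec. V. We conclude in Sec. VI. Two appendices contain the arithmetic and the form-factor algebra.

## II. Theoretical framework and rate formulae

We use the weak effective Hamiltonian of Ref. [9],

$$
H_{\rm eff}=\frac{4G_FV_{cb}}{\sqrt2}\Big[(1+C_L^V)O_L^V+C_R^SO_R^S+C_L^SO_L^S+C^TO^T\Big]+{\rm h.c.}, \tag{4}
$$

with

$$
O_L^V=(\bar c\gamma^\mu P_Lb)(\bar\tau\gamma_\mu P_L\nu),\quad
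O^S_{R,L}=(\bar cP_{R,L}b)(\bar\tau P_L\nu),\quad
O^T=(\bar c\sigma^{\mu\nu}P_Lb)(\bar\tau\sigma_{\mu\nu}P_L\nu).
$$

The WCs are complex and are evaluated at $\mu=m_b$. The light-lepton modes are taken to be SM-like. Define

$$
V=1+C_L^V,\qquad S=C_R^S+C_L^S,\qquad P=C_R^S-C_L^S,\qquad T=C^T .
$$

In the integrated rates, $S$, $P$ and $T$ do not interfere with one another [5,6]. Each ratio therefore has the form

$$
r_H=|V|^2+\sum_{k=S,P,T}\Big[\alpha_k^H\,{\rm Re}(Vk^*)+\beta_k^H|k|^2\Big]. \tag{5}
$$

**Table I.** Coefficients of Eq. (5).

| $H$ | $\alpha_S$ | $\beta_S$ | $\alpha_P$ | $\beta_P$ | $\alpha_T$ | $\beta_T$ |
|---|---|---|---|---|---|---|
| $D$ | 1.49 | 1.01 | 0 | 0 | 1.08 | 0.84 |
| $D^*$ | 0 | 0 | 0.11 | 0.04 | −5.17 | 16.0 |
| $\Lambda_c$ | 0.415 | 0.29 | 0.085 | 0.03 | −3.11 | 10.4 |
| $J/\psi$ | 0 | 0 | 0.10 | 0.04 | −5.39 | 14.7 |
| $X_c$ | 0.430 | 0.285 | 0.084 | 0.027 | −2.966 | 11.02 |

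The first four rows come from Ref. [5], which also gives $\mathcal B(B_c\to\tau\bar\nu)=0.022\,|V+4.35P|^2$.

The last row is Eq. (20) of Ref. [6], with its NP coefficients divided by $1.147$. That equation includes radiative and $1/m_b^3$ corrections only in the SM term. The division applies the same correction factor to all terms, an approximation that restores the homogeneity of Eq. (5). The inclusive formula of Ref. [9] omits the vector–tensor interference of Ref. [6], which is why its $X_c$ remainder contains the large term $3.001\,{\rm Re}(VT^*)$. We keep this interference.

## III. The parametric space of complex Wilson coefficients

Equation (5) is linear in the seven real numbers

$$
x=|V|^2,\qquad y_k={\rm Re}(Vk^*),\qquad z_k=|k|^2 .
$$

They obey

$$
x\ge0,\qquad z_k\ge0,\qquad y_k^2\le x\,z_k . \tag{6}
$$

Conversely, every solution of Eq. (6) comes from some complex WCs. Take $V=\sqrt x$ and $|k|=\sqrt{z_k}$, and choose the phase of each $k$ to reproduce $y_k$. The three choices are independent because $S$, $P$ and $T$ do not interfere. The same mechanism is familiar from quadratic optimization on acyclic graphs [15].

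For each $k$, Eq. (6) says that a symmetric $2\times2$ matrix is positive semidefinite. The allowed set is thus a closed convex cone $\mathcal K$. Real WCs reach only the part of its boundary where all $y_k^2=xz_k$.

Convexity also covers further massless neutrinos. These may be other flavors, or right-handed states coupled through the parity images of the operators in Eq. (4). Each species adds a term of the form (5) without interference, and a sum of points of $\mathcal K$ lies in $\mathcal K$. The bounds below therefore hold in these models too.

## IV. Optimal correlations among the ratios

### A. General solution

For real $a$ and $b$, let

$$
\bar\alpha_k=\alpha_k^H-a\,\alpha_k^D-b\,\alpha_k^{D^*},\qquad
\bar\beta_k=\beta_k^H-a\,\beta_k^D-b\,\beta_k^{D^*}.
$$

We no longer require $a+b=1$.

**Result 1.** Let $s=\pm1$.

(i) The inequality $s\,(r_H-a\,r_D-b\,r_{D^*})\ge0$ holds for all complex WCs if and only if

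$$
s\bar\beta_k\ge0\ \ \text{for all }k,\qquad
s(1-a-b)\ \ge\ \sum_k\frac{\bar\alpha_k^2}{4|\bar\beta_k|}. \tag{7}
$$

If $\bar\beta_k=0$, we require $\bar\alpha_k=0$ and drop that term.

(ii) At given $r_D,r_{D^*}>0$, the attainable values of $r_H$ fill a closed interval. Its lower end is the maximum of $a\,r_D+b\,r_{D^*}$ subject to Eq. (7) with $s=+1$. Its upper end is the minimum with $s=-1$.

*Proof of (i).* Completing squares gives

$$
r_H-a\,r_D-b\,r_{D^*}=\Big(1-a-b-\sum_k\frac{\bar\alpha_k^2}{4\bar\beta_k}\Big)|V|^2+\sum_k\bar\beta_k\Big|k+\frac{\bar\alpha_k}{2\bar\beta_k}V\Big|^2 . \tag{8}
$$

Hence Eq. (7) is sufficient. For necessity, setting $V=0$ fixes the signs of the $\bar\beta_k$. If $\bar\beta_k=0$ but $\bar\alpha_k\ne0$, the left side is unbounded in both directions. Finally, the choice $k=-\bar\alpha_kV/2\bar\beta_k$ isolates the first bracket.

*Proof of (ii).* The form $r_{D^*}$ is positive definite in $(V,P,T)$, since its $\beta$'s are positive and

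$$
1-\frac{\alpha_P^2}{4\beta_P}-\frac{\alpha_T^2}{4\beta_T}=0.51>0 .
$$

Once these three couplings are bounded, $r_D$ bounds $S$. The slice of $\mathcal K$ at fixed $(r_D,r_{D^*})$ is therefore compact and convex. It is nonempty, as one sees by taking $V=T=0$. The linear function $r_H$ maps it onto a closed interval.

Let $\phi(r_D,r_{D^*})$ be the lower end of this interval. Because $\mathcal K$ is a convex cone, $\phi$ is convex and homogeneous of degree one on the open quadrant. At each point it has a supporting linear function $a\,r_D+b\,r_{D^*}$, which touches $\phi$ there and nowhere exceeds it. The inequality $r_H\ge a\,r_D+b\,r_{D^*}$ extends to all WCs by continuity, so $(a,b)$ satisfies Eq. (7). The upper end is concave and is treated in the same way. ∎

### B. Numerical bounds

With Table I, Result 1 gives for all complex WCs

$$
0.280\,r_D+0.630\,r_{D^*}\le r_{\Lambda_c}\le0.295\,r_D+0.757\,r_{D^*}, \tag{9}
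$$

$$
0.787\,r_{D^*}\le r_{J/\psi}\le1.035\,r_{D^*}, \tag{10}
$$

$$
0.280\,r_D+0.650\,r_{D^*}\le r_{X_c}\le0.330\,r_D+0.753\,r_{D^*}. \tag{11}
$$

Appendix A verifies Eq. (7) in all six cases. It also lists couplings that reproduce Eq. (2), obey $\mathcal B(B_c\to\tau\bar\nu)<60\%$, and nearly saturate each bound. So this $B_c$ constraint hardly narrows the intervals.

Equation (2) corresponds to $r_D=1.139$ and $r_{D^*}=1.031$. The resulting intervals are given in Table II.

**Table II.** Allowed intervals. Parentheses give the errors from Eq. (2) only. The last column is the range of the remainder relative to the sum rules of Ref. [9].

| $H$ | Sum rule of Ref. [9] | Lower limit on $R(H)$ | Upper limit on $R(H)$ | Range of $x_H$ |
|---|---|---|---|---|
| $\Lambda_c$ | 0.344 | 0.314(7) | 0.362(9) | $[-0.09,\,0.06]$ |
| $J/\psi$ | 0.266 | 0.209(8) | 0.275(11) | $[-0.22,\,0.04]$ |
| $X_c$ | 0.231 | 0.214(5) | 0.249(6) | $[-0.08,\,0.08]$ |

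The small remainders of Ref. [9] are thus a property of its best-fit points. In general the remainders can be ten to a few hundred times larger, but they are bounded without any collider input. The measured $R(J/\psi)$ lies $1.6\sigma$ above the largest allowed value, and $R(\Lambda_c)$ lies $0.9\sigma$ below the smallest.

Result 1 holds for any coefficients with the positivity used in its proof. Equations (9)–(11), however, inherit the rounding and form-factor errors of Table I, and these are not negligible.

To quantify the tensor part, note that $\sqrt{r_H}$ is the norm of an amplitude linear in the WCs. If each tensor amplitude of $H$ changes by a relative amount of at most $\epsilon$, the triangle inequality limits the change in $\sqrt{r_H}$ to $\epsilon\sqrt{\beta_T^H}\,|T|$. Minimizing $r_{D^*}$ over $V$ and $P$ gives $|T|^2\le r_{D^*}/8.77$. The change is therefore at most $1.3\,\epsilon\sqrt{r_{D^*}}$. We next derive sum rules that do not take the tensor form factors as independent input.

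## V. Sum rules beyond the heavy-quark limit

### A. Helicity channels

We work at fixed $q^2$ in the rest frame of the lepton pair, with the $z$ axis along the hadron momenta. We write

$$
m_\pm=m_b\pm m_c,\qquad Q_\pm=m_\pm^2-q^2 .
$$

After the lepton angles are integrated and spins are summed, the rate splits into six channels. They are the time-like, longitudinal and transverse components of the vector and axial currents:

- $B\to D$ contains $Vt$ and $V0$.
- $B\to D^*$ and $B_c\to J/\psi$ contain $At$, $A0$, $V\!\perp$ and $A\!\perp$.
- $\Lambda_b\to\Lambda_c$ and the inclusive decay contain all six.

Let $\rho_c^H(q^2)$ be the rate in channel $c$ divided by its SM value. Let $f_c^H(q^2)$ be the fraction of the SM rate in that channel. The full spectrum, divided by the SM spectrum, is $\rho^H=\sum_cf_c^H\rho_c^H$. We write $\rho_c^B$ for the six ratios supplied by $B\to D$ and $B\to D^*$ together.

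In the time-like channels, the Ward identities give, for every hadron,

$$
\rho_{Vt}=\Big|V+\frac{q^2S}{m_\tau m_-}\Big|^2,\qquad
\rho_{At}=\Big|V+\frac{q^2P}{m_\tau m_+}\Big|^2 . \tag{12}
$$

These are exact with running masses, and underlie the known relations for scalar NP [16].

In a spin-one channel, the hadron enters only through the ratio of tensor to vector amplitudes,

$$
\kappa_c^H=\frac{\langle\bar c\gamma^i\gamma^0(\gamma_5)b\rangle}{\langle\bar c\gamma^i(\gamma_5)b\rangle}.
$$

Regrouping the standard rates, Eqs. (3.2), (3.5) and (3.11) of Ref. [10], gives

$$
\rho_c^H=|V|^2+\frac{24\,m_\tau\sqrt{q^2}\,\kappa_c^H\,{\rm Re}(VT^*)+16\,(q^2+2m_\tau^2)(\kappa_c^H)^2|T|^2}{2q^2+m_\tau^2}. \tag{13}
$$

For the inclusive decay, $\kappa$ and $\kappa^2$ are averaged over final states. On the $q^2$ range common to the decays, we then have

$$
\rho^H=\sum_cf_c^H\rho_c^B+\Delta_H,\qquad
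\Delta_H=\sum_{c\ \text{of spin one}}f_c^H\,(\rho_c^H-\rho_c^B). \tag{14}
$$

The weights are SM quantities, and $\Delta_H$ vanishes identically for $T=0$. The task is to compare the ratios $\kappa_c^H$ between hadrons.

### B. Equations of motion

Let $K^\mu=\frac i2(\overrightarrow D-\overleftarrow D)^\mu$ be the mean quark momentum, and write $\hat a=\gamma_\mu a^\mu$. For any Dirac matrix $\Gamma$, the sum and difference of the two quark equations of motion read

$$
\bar c\,\Big(\{\Gamma,\hat K\}+\tfrac12[\Gamma,\hat q]\Big)b=m_+\,\bar c\,\Gamma b,\qquad
\bar c\,\Big([\Gamma,\hat K]+\tfrac12\{\Gamma,\hat q\}\Big)b=m_-\,\bar c\,\Gamma b .
$$

In our frame $\hat q=\sqrt{q^2}\,\gamma^0$. Use the first equation with $\Gamma=\gamma^z\gamma^0$ and $\gamma^x$, and the second with $\Gamma=\gamma^z\gamma^0\gamma_5$ and $\gamma^x\gamma_5$. The components $K^0$ and $K^z$ drop out, leaving

$$
\begin{aligned}
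m_+\,\bar c\gamma^z\gamma^0b&=\sqrt{q^2}\,\bar c\gamma^zb+2\,\bar c\gamma^z\gamma^0\hat K_\perp b,\\
\sqrt{q^2}\,\bar c\gamma^x\gamma^0b&=m_+\,\bar c\gamma^xb-2\,\bar cK^xb,\\
m_-\,\bar c\gamma^z\gamma^0\gamma_5b&=-\sqrt{q^2}\,\bar c\gamma^z\gamma_5b+2\,\bar c\gamma^z\gamma^0\gamma_5\hat K_\perp b,\\
\sqrt{q^2}\,\bar c\gamma^x\gamma^0\gamma_5b&=-m_-\,\bar c\gamma^x\gamma_5b-2\,\bar cK^x\gamma_5b .
\end{aligned} \tag{15}
$$

Identities of this kind underlie the improved Isgur–Wise relations for heavy-to-light decays [17]. Here both quark masses are kept. They imply $\kappa_c^H=\kappa_c(1+\delta_c^H)$, with the hadron-independent values

$$
\kappa_{V0}=\frac{\sqrt{q^2}}{m_+},\quad
\kappa_{V\perp}=\frac{m_+}{\sqrt{q^2}},\quad
\kappa_{A0}=-\frac{\sqrt{q^2}}{m_-},\quad
\kappa_{A\perp}=-\frac{m_-}{\sqrt{q^2}}. \tag{16}
$$

Each deviation $\delta_c^H$ is a matrix element of the *transverse* quark momentum, divided by $m_+$ or $m_-$. No expansion in $1/m_c$ was needed for this. Renormalization adds $O(\alpha_s)$ terms, which we discuss below. At tree level the four cases are as follows.

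**Baryons.** The light degrees of freedom have spin zero. At leading power, the matrix element of a covariant derivative is then a combination of the two velocities [18], which have no transverse component. Hence $\delta_c^{\Lambda_c}=0$ at first order.

**Inclusive decay.** The operator product expansion has no $1/m_Q$ term [19]. Away from the endpoint, and with the usual smearing, the channel rates are those of a free quark. Hence $\delta_c^{X_c}=0$ at first order.

**$B_c\to J/\psi$.** At leading order in nonrelativistic QCD, the quark spins decouple from the S-wave orbital functions. Their overlap is symmetric about the $z$ axis, so the matrix elements of $K_\perp$ vanish. Hence $\delta_c^{J/\psi}$ starts with relativistic corrections.

**$B$ mesons.** The transverse momentum is correlated with the spectator spin. Let $\bar\Lambda$ be the meson binding energy, $w$ the recoil, and $\eta(w)=\xi_3/(\bar\Lambda\xi)$ the standard subleading Isgur–Wise ratio [20]. Appendix B shows that

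$$
\delta^B_{V\perp}=\frac{2\bar\Lambda\eta}{m_+},\qquad
\delta^B_{A\perp}=\frac{2\bar\Lambda\eta}{m_-}\,\frac{Q_-}{Q_+},\qquad
\delta^B_{V0}=-2\delta^B_{V\perp},\qquad
\delta^B_{A0}=-2\delta^B_{A\perp}. \tag{17}
$$

The kinetic and chromomagnetic functions drop out. In each parity sector, the correction sums to zero over one longitudinal and two transverse polarizations.

### C. The first-order remainder

Expanding Eq. (13) gives

$$
\Delta_H=\sum_cf_c^H\,(\delta_c^H-\delta_c^B)\,
\frac{24\,m_\tau\sqrt{q^2}\,\kappa_c\,{\rm Re}(VT^*)+32\,(q^2+2m_\tau^2)\,\kappa_c^2\,|T|^2}{2q^2+m_\tau^2}. \tag{18}
$$

For $J/\psi$, Eqs. (14), (17) and (18) form the sum rule. Only $B\to D^*$ channels occur, which accounts for the tiny coefficient of $r_D$ found in Ref. [9]. For the other two decays there is a further cancellation.

**Result 2.** For $H=\Lambda_c$ or $X_c$ and arbitrary complex WCs,

$$
\rho^H(q^2)=\sum_cf_c^H(q^2)\,\rho_c^B(q^2)\;-\;\bar\Lambda\,\eta(w)\,G(q^2)\,|C^T|^2\;+\;E_H, \tag{19}
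$$

where

$$
G=\frac{64\,(q^2+2m_\tau^2)\,Q_-\,\big(Q_+/m_++Q_-/m_-\big)}{(q^2+2m_\tau^2)(m_+^2Q_-+m_-^2Q_+)+q^2(2q^2+m_\tau^2)(Q_++Q_-)}. \tag{20}
$$

The error $E_H$ vanishes for $C^T=0$. Otherwise,

$$
E_{\Lambda_c}=O\big(\alpha_s\Lambda/m_Q,\ \Lambda^2/m_Q^2\big),\qquad
E_{X_c}=O\big(\alpha_s,\ \Lambda^2/m_Q^2\big).
$$

*Derivation.* Equation (18) is already of first order, so it suffices to use the leading-order fractions. For both decays these are the free-quark values, $f_c=(2q^2+m_\tau^2)\,n_c/N$, with

$$
n_{V0}=\frac{m_+^2Q_-}{q^2},\qquad n_{V\perp}=2Q_-,\qquad
n_{A0}=\frac{m_-^2Q_+}{q^2},\qquad n_{A\perp}=2Q_+ .
$$

The normalization is

$$
N=(2q^2+m_\tau^2)\sum_cn_c+3m_\tau^2\,(n_{V0}+n_{A0}),
$$

where the last term comes from the two time-like channels. As a check, these weights and Eqs. (13) and (16) reproduce the parton-level SM, tensor and vector–tensor spectra of Ref. [6].

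From Eq. (16),

$$
n_{V\perp}\kappa_{V\perp}=2\,n_{V0}\kappa_{V0},\qquad n_{A\perp}\kappa_{A\perp}=2\,n_{A0}\kappa_{A0}.
$$

Equation (17) then gives $\sum_cn_c\kappa_c\delta_c^B=0$, separately in each parity sector. The interference term in Eq. (18) cancels.

For the quadratic term,

$$
\begin{aligned}
\sum_cn_c\kappa_c^2\,\delta_c^B
&=2Q_-\Big(\frac{m_+^2}{q^2}-1\Big)\delta^B_{V\perp}+2Q_+\Big(\frac{m_-^2}{q^2}-1\Big)\delta^B_{A\perp}\\
&=\frac{4\bar\Lambda\eta\,Q_-}{q^2}\Big(\frac{Q_+}{m_+}+\frac{Q_-}{m_-}\Big).
\end{aligned}
$$

Multiplying by $-32(q^2+2m_\tau^2)|T|^2/N$ gives Eqs. (19) and (20), because $q^2N$ is twice the denominator of $G$.

It remains to consider radiative corrections. At leading power, spin symmetry makes each exclusive channel amplitude equal to the radiatively corrected quark amplitude times an Isgur–Wise factor, as in Ref. [12]. That factor cancels in $\kappa_c^H$. The corrections to $\kappa_c^{\Lambda_c}$ and $\kappa_c^B$ are therefore equal, to all orders in $\alpha_s$, and cancel in Eq. (14). The inclusive rate also contains real gluon emission, which leaves an $O(\alpha_s)$ term. ∎

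The two parity sectors cancel separately, so Eq. (19) also holds with a right-handed vector operator. One replaces $V$ by $V+C_R^V$ in the vector channels and by $V-C_R^V$ in the axial ones.

### D. Size of the correction

Drop the second term in the denominator of Eq. (20) and use $Q_-/m_-^2\le Q_+/m_+^2\le1$. This gives

$$
0\le G\le\frac{64\,m_b}{(m_b+m_c)^2}. \tag{21}
$$

The first-order remainder is thus suppressed by $1/m_b$, although the individual form factors receive $1/m_c$ corrections. It is also quadratic in the NP, and its sign is opposite to that of $\eta$.

For illustration, take $m_b=4.7$ GeV, $m_c=1.3$ GeV and $\bar\Lambda\eta=0.27$ GeV. At $q^2=7.5\ {\rm GeV}^2$ one finds $G=1.94\ {\rm GeV}^{-1}$, so the first-order term is $-0.52\,|C^T|^2$. This is $-0.015$ at the collider limit $|C^T|=0.17$ [5], and $-0.003$ at $|C^T|=0.07$.

Equation (19) requires more data than Eq. (3). Separating all six channels needs the $\tau$ helicity together with the decay angles, and such a measurement is not yet available.

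## VI. Conclusion

We have addressed how accurately the $b\to c\tau\bar\nu_\tau$ sum rules hold when the NP couplings are arbitrary.

For the integrated ratios, Result 1 gives the exact allowed interval for the operators of Eq. (4). With central published coefficients and present data, the limits are

$$
0.314\le R(\Lambda_c)\le0.362,\qquad 0.209\le R(J/\psi)\le0.275,\qquad 0.214\le R(X_c)\le0.249 .
$$

Narrowing them appreciably requires further input, such as polarization or collider data. A full fit should also include the errors of Table I and the dependence of the measured ratios on the assumed NP kinematics [21].

For the spectra, comparing hadrons at equal $q^2$ and channel by channel leaves the transverse quark momentum as the only source of a remainder at tree level. For $\Lambda_c$ and $X_c$, the resulting sum rule has no $1/m_Q$ correction linear in the NP. Its entire first-order violation is the single term in Eq. (19).

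## Appendix A: Verification of the bounds

The entries below follow from Table I by direct arithmetic. In each row the $\bar\beta_k$ have the required sign, and the last column does not exceed the one before it. Hence Eq. (7) holds. We write $\Sigma=\sum_k\bar\alpha_k^2/4|\bar\beta_k|$.

| Bound | $(\bar\alpha_S,\bar\beta_S)$ | $(\bar\alpha_P,\bar\beta_P)$ | $(\bar\alpha_T,\bar\beta_T)$ | $s(1-a-b)$ | $\Sigma$ |
|---|---|---|---|---|---|
| $\Lambda_c$, lower | (−0.0022, 0.0072) | (0.0157, 0.0048) | (−0.1553, 0.0848) | 0.090 | 0.0841 |
| $\Lambda_c$, upper | (−0.02455, −0.00795) | (0.00173, −0.00028) | (0.4851, −1.9598) | 0.052 | 0.0516 |
| $J/\psi$, lower | (0, 0) | (0.01343, 0.00852) | (−1.3212, 2.108) | 0.213 | 0.2123 |
| $J/\psi$, upper | (0, 0) | (−0.01385, −0.0014) | (−0.0391, −1.86) | 0.035 | 0.0345 |
| $X_c$, lower | (0.0128, 0.0022) | (0.0125, 0.0010) | (0.0921, 0.3848) | 0.070 | 0.0632 |
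| $X_c$, upper | (−0.0617, −0.0483) | (0.00117, −0.00312) | (0.5706, −1.3052) | 0.083 | 0.0822 |

The following couplings reproduce the measured central values of $r_D$ and $r_{D^*}$ to within $0.001$. They show how closely the bounds are approached. They are not proposed as fits to other data.

| Bound | $(V,S,P,T)$ | $\mathcal B(B_c\to\tau\bar\nu)$ | $r_H$ attained | Bound on $r_H$ |
|---|---|---|---|---|
| $\Lambda_c$, lower | (0.353, 0.678, −0.58, 0.303) | 10% | 0.972 | 0.969 |
| $\Lambda_c$, upper | (1.206, −1.406, 0.90, 0.150) | 58% | 1.112 | 1.117 |
| $J/\psi$, lower | (1.085, −0.459, −0.85, 0.337) | 15% | 0.813 | 0.812 |
| $J/\psi$, upper | (0.921, 0.210, −1.39, −0.045) | 58% | 1.051 | 1.068 |
| $X_c$, lower | (0.473, −1.392, −1.30, −0.161) | 59% | 0.998 | 0.989 |
| $X_c$, upper | (1.244, −0.809, 0.32, 0.273) | 15% | 1.1515 | 1.1524 |

## Appendix B: Meson amplitude ratios at first order

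Let $M$ and $M'$ be the initial and final meson masses, and let $\omega=(w-1)/(w+1)$. In the heavy-quark form-factor basis of Ref. [20], the amplitude ratios are

$$
\kappa^B_{V0}=\frac{\sqrt{q^2}\,h_T}{(M+M')h_+-(M-M')h_-},\qquad
\kappa^B_{V\perp}=\frac{(M+M')h_{T_1}-(M-M')h_{T_2}}{\sqrt{q^2}\,h_V},
$$

$$
\kappa^B_{A0}=-\frac{\sqrt{q^2}\,[h_{T_1}+\omega h_{T_2}-(w-1)h_{T_3}]}{(Mw-M')h_{A_1}-(w-1)(M'h_{A_2}+Mh_{A_3})},\qquad
\kappa^B_{A\perp}=-\frac{(M-M')h_{T_1}-\omega(M+M')h_{T_2}}{\sqrt{q^2}\,h_{A_1}} .
$$

With $\varepsilon_Q=\bar\Lambda/2m_Q$, the tree-level form factors divided by $\xi(w)$ are [20]

$$
\begin{aligned}
h_+&=1+(\varepsilon_c+\varepsilon_b)L_1, &
h_-&=(\varepsilon_c-\varepsilon_b)L_4,\\
h_T&=1+(\varepsilon_c+\varepsilon_b)(L_1-L_4), &
h_V&=1+\varepsilon_c(L_2-L_5)+\varepsilon_b(L_1-L_4),\\
h_{A_1}&=1+\varepsilon_c(L_2-\omega L_5)+\varepsilon_b(L_1-\omega L_4), &
h_{A_2}&=\varepsilon_c(L_3+L_6),\\
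h_{A_3}&=1+\varepsilon_c(L_2-L_3+L_6-L_5)+\varepsilon_b(L_1-L_4), &
h_{T_1}&=1+\varepsilon_cL_2+\varepsilon_bL_1,\\
h_{T_2}&=\varepsilon_cL_5-\varepsilon_bL_4, &
h_{T_3}&=\varepsilon_c(L_6-L_3).
\end{aligned}
$$

Here $L_4=2\eta-1$, $L_5=-1$ and $L_6=-2(1+\eta)/(w+1)$.

The functions $L_{1,2,3}$ rescale the numerator and denominator of each ratio equally. The common corrections are:

- $(\varepsilon_c+\varepsilon_b)L_1$ in $V0$;
- $\varepsilon_cL_2+\varepsilon_bL_1$ in both transverse channels;
- $\varepsilon_c[L_2+(w-1)L_3]+\varepsilon_bL_1$ in $A0$.

They therefore cancel. In the remaining terms we use $M+M'=m_++2\bar\Lambda$, $M-M'=m_-$ and $2m_Q\varepsilon_Q=\bar\Lambda$. Comparison with Eq. (16) gives

$$
\delta^B_{V0}=-\frac{2\bar\Lambda}{m_+}(1+L_4),\qquad
\delta^B_{V\perp}=\frac{\bar\Lambda}{m_+}(2+L_4+L_5),
$$

$$
\delta^B_{A0}=-\frac{\omega\bar\Lambda}{m_-}\big[L_4+L_5-(w+1)L_6\big],\qquad
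\delta^B_{A\perp}=\frac{\omega\bar\Lambda}{m_-}(L_4-L_5).
$$

Inserting $L_{4,5,6}$ and the leading-order relation $\omega=Q_-/Q_+$ yields Eq. (17). All terms independent of $\eta$ cancel, as Eq. (15) requires.

## References

[1] HFLAV average, as reported in X. Shi, arXiv:2610.17653.

[2] HFLAV SM averages, as quoted in W.-S. Fang *et al.*, arXiv:2606.17138.

[3] LHCb Collaboration, Phys. Rev. Lett. **137**, 141801 (2026), arXiv:2606.10018.

[4] LHCb Collaboration, Phys. Rev. Lett. **128**, 191803 (2022).

[5] S. Iguro, T. Kitahara and R. Watanabe, arXiv:2405.06062.

[6] S. Kamali, arXiv:1811.07393.

[7] M. Blanke *et al.*, arXiv:1811.09603.

[8] M. Fedele *et al.*, arXiv:2211.14172.

[9] M. Arslan, T. Yasmeen, S. Shafaq, I. Ahmed and M. J. Aslam, arXiv:2309.09929.

[10] W.-F. Duan, S. Iguro, X.-Q. Li, R. Watanabe and Y.-D. Yang, arXiv:2410.21384.

[11] P. Asadi and D. Shih, arXiv:1905.03311.

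[12] M. Endo, S. Iguro, S. Mishima and R. Watanabe, arXiv:2501.09382.

[13] M. Endo *et al.*, arXiv:2506.16027, arXiv:2509.02006 and arXiv:2604.27970.

[14] M. Endo, S. Iguro, S. Mishima and R. Watanabe, arXiv:2508.06322.

[15] S. Sojoudi and J. Lavaei, SIAM J. Optim. **24**, 1746 (2014).

[16] A. Celis, M. Jung, X.-Q. Li and A. Pich, arXiv:1210.8443; S. Schacht and A. Soni, arXiv:2007.06587.

[17] N. Isgur and M. B. Wise, Phys. Rev. D **42**, 2388 (1990); B. Grinstein and D. Pirjol, Phys. Rev. D **70**, 114005 (2004). For the related universality of transversity amplitudes in $B\to K^*\ell^+\ell^-$, see C. Bobeth, G. Hiller and D. van Dyk, arXiv:1006.5013.

[18] H. Georgi, B. Grinstein and M. B. Wise, Phys. Lett. B **252**, 456 (1990).

[19] J. Chay, H. Georgi and B. Grinstein, Phys. Lett. B **247**, 399 (1990); A. V. Manohar and M. B. Wise, Phys. Rev. D **49**, 1310 (1994).

[20] F. U. Bernlochner, Z. Ligeti, M. Papucci and D. J. Robinson, Phys. Rev. D **95**, 115008 (2017), arXiv:1703.05330.

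[21] M. Prim and D. J. Robinson, arXiv:2611.15869.
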